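\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

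\title{A Gelfand--Levitan theorem for complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{34A55, 34L40, 34B20}
\keywords{non-self-adjoint Schr\"odinger operator, spectral pair, inverse spectral problem, Gelfand--Levitan theorem, Borg--Marchenko theorem}

\begin{abstract}
Pushnitski and \v Stampach associated a \emph{spectral pair}, made of a measure and a complex function, with a half-line Schr\"odinger operator whose complex potential is bounded or integrable. They proved that this pair determines the operator. We describe which pairs occur. For every $1\leq p\leq\infty$, and for both Robin and Dirichlet boundary conditions, we give necessary and sufficient conditions for a pair to come from a potential in $L^p_\loc[0,\infty)$. One condition involves only the measure and is of the classical Gelfand--Levitan type. The other says that at high energies the function agrees, to every exponential order, with an analytic phase factor of an explicit form. We also prove uniqueness, in a local form, for all locally integrable complex potentials.
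\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Foreword}
In \cite{PS2}, Pushnitski and \v Stampach proposed a replacement for the spectral measure of the operator
\begin{equation}\label{eq:H}
Hf=-f''+qf \quad\text{on } \R_+=(0,\infty),\qquad f'(0)+\alpha f(0)=0,
\end{equation}
where $q$ is complex-valued and $\alpha\in\C\cup\{\infty\}$; the value $\alpha=\infty$ stands for the condition $f(0)=0$. Their main theorem states that this \emph{spectral pair} $(\nu,\psi)$ determines $\alpha$ and $q$ when $q$ is bounded. In \cite{PS3} the theorem was extended to $q\in L^1(\R_+)$. The image of the spectral map $(q,\alpha)\mapsto(\nu,\psi)$ was left undetermined. In this paper we extend the uniqueness theorem to all $q\in L^1_\loc[0,\infty)$ and we find the image.

\subsection{Warm-up: real potentials}
For real $q$ and $\alpha$, the image is described by the Gelfand--Levitan theorem \cite{GL}; see \cite{Lev,Mar}, and \cite{Rem} for locally integrable potentials. The main condition is the following. Subtract the free measure from the given one and take the cosine transform in the variable $\sqrt s$, where $s$ is the energy. The result must have one more derivative than the potential. In this theorem nothing is assumed about $q$ at infinity, and a spectral measure is any measure for which the Parseval identity holds. We adopt the same convention.

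\subsection{Spectral pairs}
Following \cite{PS2}, we pass from $H$ to its hermitisation
$\bigl(\begin{smallmatrix}0&H\\H^*&0\end{smallmatrix}\bigr)$.
For $w\in\C$ put
\[
[w]=\begin{pmatrix}\Re w&-\Im w\\ \Im w&\Re w\end{pmatrix},
\qquad
\epsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Conjugation by the unitary matrix $2^{-1/2}\bigl(\begin{smallmatrix}1&-\ii\\1&\ii\end{smallmatrix}\bigr)$ turns the hermitisation into the real symmetric expression
\[
\tau Y=\epsilon\bigl(-Y''+[q]Y\bigr)
\]
with the boundary condition $Y'(0)+[\alpha]Y(0)=0$, or $Y(0)=0$ if $\alpha=\infty$. The \emph{type} of the boundary condition is $d=0$ if $\alpha\in\C$ and $d=1$ if $\alpha=\infty$. Let $\Phi(x,z)$ be the $2\times2$ solution of $\tau\Phi=z\Phi$ with
\[
\Phi(0)=I,\quad \Phi'(0)=-[\alpha]\quad(d=0),
\qquad\quad
\Phi(0)=0,\quad \Phi'(0)=I\quad(d=1).
\]
For compactly supported $f$ set $Uf(s)=\int_0^\infty\Phi(x,s)^Tf(x)\dd x$.

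A \emph{pair} $(\nu,\psi)$ consists of an even, positive, locally finite measure $\nu$ on $\R$ and an odd complex function $\psi\in L^\infty(\nu)$ with $\abs\psi\leq1$. It defines the matrix measure
\begin{equation}\label{eq:Sigma}
\dd\Sigma=(I+\epsilon[\psi])\dd\nu .
\end{equation}
In the original basis, this measure is $\bigl(\begin{smallmatrix}1&\psi\\ \overline\psi&1\end{smallmatrix}\bigr)\dd\nu$.

\begin{definition}
A pair is a \emph{spectral pair of $(q,\alpha)$ on $(0,a)$} if
\begin{equation}\label{eq:Pars}
\int_\R (Uf)^*\,\dd\Sigma\,Uf=\norm f^2\qquad\text{for all } f\in L^2((0,a);\C^2).
\end{equation}
It is a \emph{spectral pair of $(q,\alpha)$} if this holds for every $a>0$.
\end{definition}

In the limit-point case, which includes bounded and integrable $q$, there is exactly one spectral pair (see Section~\ref{sec:exist}). It is the pair of \cite{PS2,PS3}, except that for $d=0$ the measure in those papers is $(1+\abs\alpha^2)\nu$.

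\subsection{Main results}

\begin{theorem}\label{thm:uniq}
Every $(q,\alpha)$ with $q\in L^1_\loc[0,\infty)$ and $\alpha\in\C\cup\{\infty\}$ has a spectral pair. If $(q,\alpha)$ and $(\wh q,\wh\alpha)$ have a common spectral pair on $(0,a)$, then $\alpha=\wh\alpha$ and $q=\wh q$ a.e.\ on $(0,a)$.
\end{theorem}

The next theorem is our main result. We write $c_0=\cos$ and $c_1=\sin$.

\begin{theorem}\label{thm:main}
Let $1\leq p\leq\infty$ and $d\in\{0,1\}$. A pair $(\nu,\psi)$ is a spectral pair of some $(q,\alpha)$, with complex $q\in L^p_\loc[0,\infty)$ and $\alpha$ of type $d$, if and only if the following two conditions hold.
\begin{enumerate}[\rm(A)]
\item
We have $\nu([0,r])=O(r^{d+1/2})$ as $r\to\infty$, and the distribution
\[
\phi(x)=\int_{(1,\infty)}\cos(x\sqrt s)\left(\frac{\dd\nu(s)}{s^{d}}-\frac{\dd s}{2\pi\sqrt s}\right)
\]
belongs to $W^{1,p}_\loc(\R)$.
\item
For every $a>0$ there exist $\beta\in\R$ and a real-valued $B\in L^p(\R_+)$ such that the function
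\begin{equation}\label{eq:theta}
\theta(k)=\frac2k\left(\beta c_d(0)+\int_0^\infty B(t)\,\ee^{-kt}c_d(kt)\,\dd t\right)
\end{equation}
satisfies
\[
\int_{(1,\infty)}\ee^{a\sqrt s}\,\bigl|\psi(s)-\ee^{\ii\theta(\sqrt s)}\bigr|\,\dd\nu(s)<\infty .
\]
\end{enumerate}
In this case $q$ and $\alpha$ are unique.
\end{theorem}

Condition (A) fixes both $d$ and the normalisation of $\nu$: with any other choice, $\phi$ would not be a function near $0$. Hence the factor $1+\abs\alpha^2$ is immaterial, and Theorem~\ref{thm:uniq} contains \cite[Thm.~1.4]{PS2} and \cite[Prop.~2.3(iii)]{PS3}.

The function \eqref{eq:theta} is holomorphic for $\abs{\arg k}<\pi/4$, that is, for $\Re s>0$. Thus (B) says that $\psi$ is asymptotically analytic. Neither condition refers to a differential equation, and no solvability or non-degeneracy hypothesis is needed.

\subsection{Some consequences}

\begin{corollary}\label{cor}
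Let $(\nu,\psi)$ be a spectral pair of a potential in $L^p_\loc[0,\infty)$.
\begin{enumerate}[\rm(i)]
\item Any pair that coincides with $(\nu,\psi)$ outside a bounded set is again a spectral pair of a potential in $L^p_\loc[0,\infty)$.
\item The pair $(\nu,\sign)$ is a spectral pair of a \emph{real} potential in $L^p_\loc[0,\infty)$, with a self-adjoint boundary condition.
\item For every $a>0$ we have $\int_\R\ee^{a\sqrt{\abs s}}(1-\abs{\psi(s)})\dd\nu(s)<\infty$.
\end{enumerate}
\end{corollary}

By (i), the spectral pair is completely free at bounded energies. By (ii), complex potentials produce no measures $\nu$ beyond those produced by real ones. By (iii), the function $\psi(s)=(1-\ee^{-\sqrt{\abs s}})\sign s$ never occurs, although it tends to $1$ rapidly as $s\to+\infty$.

\subsection{The local Borg--Marchenko theorem}
In Lemma~\ref{lem:weyl} we attach to each spectral pair on $(0,a)$ a Weyl function $M$. It is the Stieltjes transform of $\Sigma$ with a canonical additive constant.

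\begin{theorem}\label{thm:local}
Let $M$ and $\wh M$ be the Weyl functions of spectral pairs on $(0,a)$ of $(q,\alpha)$ and $(\wh q,\wh\alpha)$, where $q,\wh q\in L^1(0,a)$. Then $\alpha=\wh\alpha$ and $q=\wh q$ a.e.\ on $(0,a)$ if and only if, for every $b<a$,
\[
\wh M(2\ii\kappa^2)-M(2\ii\kappa^2)=O(\ee^{-2b\kappa}),\qquad\kappa\to+\infty .
\]
\end{theorem}

\subsection{The method and the organisation of the paper}
The classical proof of the Gelfand--Levitan theorem starts from the kernel
\[
\int\Phi_0(x,s)\,\dd(\Sigma-\Sigma_0)(s)\,\Phi_0(y,s)^T,
\]
where the subscript $0$ refers to the free operator. Here the free solution contains $\cosh(x\sqrt s)$, and the integral diverges in general. We therefore choose the reference potential according to the data. A contraction argument gives a compactly supported $q_0$ whose spectral pair is so close to $(\nu,\psi)$ that the kernel exists and is regular. The Gelfand--Levitan equation then removes the remaining discrepancy.

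Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:prelim} constructs the Weyl function, and Section~\ref{sec:uniq} proves Theorems~\ref{thm:uniq} and~\ref{thm:local}. Sections~\ref{sec:comp} and~\ref{sec:sector} prepare the proof of Theorem~\ref{thm:main}, which is given in Sections~\ref{sec:nec} and~\ref{sec:suff}. Section~\ref{sec:end} lists some open questions.

\section{Related literature}\label{sec:lit}

\subsection{Jacobi matrices}
Spectral pairs first appeared in \cite{PS1}, where the spectral map for bounded complex Jacobi matrices was shown to be a bijection. Eichinger, Luki\'c and Young \cite{ELY} treated unbounded matrices and proved a local uniqueness theorem. In the bounded discrete case $\psi$ is arbitrary, so condition (B) has no counterpart there.

\subsection{Uniqueness}
For real potentials, the local Borg--Marchenko theorem is due to Simon \cite{Sim}; see also \cite{GS,Ben}. For systems such as $\tau Y=zY$ one has to work on a ray where the two exponential modes grow at the same rate. This idea is used in \cite{PS2}. It was used earlier by Bondarenko \cite{Bon}, who proved uniqueness from the Weyl matrix for such systems on a finite interval with integrable coefficients. Our Section~\ref{sec:uniq} follows these papers, Bennewitz \cite{Ben}, and the method of spectral mappings \cite{Yur}. Lemma~\ref{lem:weyl} is in the spirit of Krein's method of directing functionals; see \cite{FLL}.

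\subsection{The image of the spectral map}
For $q\in L^1(\R_+)$, the pair $(\nu,\psi)$ is expressed through Jost solutions in \cite{PS3}, and its Born approximation is computed there. The linear terms in our Proposition~\ref{prop:comp} are this Born approximation. What we add is the continuation to a sector and the control of the remainders.

Marchenko \cite{Mar} characterised different data for complex potentials, namely a generalised spectral function. For higher-order equations, which share with $\tau$ the presence of several growth rates, the characterisations in \cite{Yur} include the solvability of a ``main equation'' among the hypotheses. The last step of our proof is the classical argument of \cite{GL}, adapted to an anti-linear equation. We are not aware of an earlier description of the set of spectral pairs for any class of complex Schr\"odinger operators.

\section{Preliminaries: the Weyl function of a spectral pair}\label{sec:prelim}

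\subsection{Notation}
Put $W(Y,Z)=Y^T\epsilon Z'-(Y')^T\epsilon Z$. Since $\epsilon[q]$ is symmetric, we have Green's formula
\[
\int_0^x\bigl((\tau Y)^TZ-Y^T\tau Z\bigr)=W(Y,Z)\big|_0^x .
\]
Let $\Theta$ solve $\tau\Theta=z\Theta$, with $(\Theta(0),\Theta'(0))=(0,-\epsilon)$ if $d=0$ and $(\Theta(0),\Theta'(0))=(\epsilon,0)$ if $d=1$. Then
\[
W(\Phi,\Phi)=W(\Theta,\Theta)=0,\qquad W(\Theta,\Phi)=I .
\]
The functions $\Phi,\Theta,\Phi',\Theta'$ are entire in $z$ and real for real $z$. They are $O\bigl((1+\abs z)\ee^{x\sqrt{\abs z}}\bigr)$, locally uniformly in $x$.

The matrix $J=[\ii]$ anticommutes with $\tau$. The measures \eqref{eq:Sigma} are exactly the real non-negative matrix measures that satisfy the second of the relations
\begin{equation}\label{eq:sym}
\Phi(x,-z)=J^T\Phi(x,z)J,\qquad \dd\Sigma(-s)=J^T\dd\Sigma(s)J .
\end{equation}
For $R\geq0$ we use the sector and its boundary
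\[
S_R=\{k\in\C:\Re k-\abs{\Im k}\geq R\},\qquad\Gamma_R=\partial S_R .
\]

\subsection{The Weyl function}

\begin{lemma}\label{lem:weyl}
Let $(\nu,\psi)$ be a spectral pair of $(q,\alpha)$ on $(0,a)$. Then $\int(1+s^2)^{-1}\dd\nu$ is bounded by a constant depending only on $\alpha$ and $q|_{(0,a)}$. There is a real symmetric matrix $C$ such that the functions
\[
M(z)=C+\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\dd\Sigma(s),\qquad X=\Theta+\Phi M
\]
satisfy
\begin{equation}\label{eq:disc}
\int_0^aX^*X\,\dd x\leq\frac{\Im M(z)}{\Im z},\qquad z\notin\R .
\end{equation}
The matrix $C$ constructed below does not change when $a$ is decreased.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the space of vector functions $g$ on $[0,a]$ with $g,g'$ absolutely continuous, $\tau g\in L^2$ and $g(a)=g'(a)=0$. For each $z$, the map $\tau-z$ is a bijection of $\mathcal D$ onto $L^2((0,a);\C^2)$. Put $\xi_g=W(\Phi,g)(0)$ and $\zeta_g=W(\Theta,g)(0)$. Green's formula gives
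\begin{gather}
\int_0^a\Phi(x,z)^T(\tau-z)g\,\dd x=\xi_g,\qquad \int_0^a\Theta(x,z)^T(\tau-z)g\,\dd x=\zeta_g,\label{eq:G1}\\
\int_0^a\bigl((\tau g)^Th-g^T\tau h\bigr)\dd x=\xi_g^T\zeta_h-\zeta_g^T\xi_h,\qquad g,h\in\mathcal D.\label{eq:G2}
\end{gather}
In particular,
\begin{equation}\label{eq:G3}
(U\tau g)(s)=s\,Ug(s)+\xi_g .
\end{equation}
The columns of $\Phi$ are linearly independent, so by \eqref{eq:G1} the map $g\mapsto\xi_g$ is onto $\C^2$. By \eqref{eq:G3},
\[
\frac{\xi_g}{s-\ii}=\frac{U(\tau-\ii)g}{s-\ii}-Ug .
\]
By \eqref{eq:Pars}, the $L^2_\Sigma$ norm of this function is at most $\norm{(\tau-\ii)g}+\norm g$. This proves the first assertion.

Next, define
\[
\Lambda_g=\int_\R\dd\Sigma(s)\Bigl(Ug(s)+\frac{s\,\xi_g}{1+s^2}\Bigr)-\zeta_g .
\]
The integral converges, since the bracket equals $(Ug+sU\tau g)/(1+s^2)$. Evaluate the left side of \eqref{eq:G2} by the polarised form of \eqref{eq:Pars} and by \eqref{eq:G3}. The result is $\xi_g^T\Lambda_h=\Lambda_g^T\xi_h$. Hence $\Lambda_g=C\xi_g$ with a symmetric matrix $C$. This matrix is real, as one sees by taking real $g$. The space $\mathcal D$ increases with $a$, so $C$ does not depend on $a$.

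Finally, for $f=(\tau-z)g$ we obtain
\[
\int_\R\frac{\dd\Sigma(s)\,Uf(s)}{s-z}=\int_\R\dd\Sigma(s)\Bigl(Ug+\frac{\xi_g}{s-z}\Bigr)=\zeta_g+M(z)\xi_g=\int_0^aX^Tf\,\dd x .
\]
Here $f\in L^2$ is arbitrary. The Cauchy--Schwarz inequality and \eqref{eq:Pars} give $\int_0^aX^*X\leq\int\abs{s-z}^{-2}\dd\Sigma$, which is \eqref{eq:disc}.
\end{proof}

From the initial conditions and the differential equation we have
\begin{equation}\label{eq:flux}
\Im(X^*\epsilon X')(x)=\Im M-\Im z\int_0^xX^*X ,
\end{equation}
where $\Im A=(A-A^*)/2\ii$. By \eqref{eq:disc}, this matrix is non-negative for $x\leq a$ and $\Im z>0$.

\subsection{Existence of spectral pairs}\label{sec:exist}
For $b\geq1$, consider $\tau$ on $(0,b)$ with the additional condition $Y(b)=0$. This regular self-adjoint problem has an orthonormal basis of eigenfunctions $\Phi(\cdot,s_n)y_n$ with $y_n\in\R^2$. Let $\Sigma_b$ be the sum of the point masses $y_ny_n^T$ at $s_n$. It satisfies \eqref{eq:Pars} on $(0,b)$. It also satisfies \eqref{eq:sym}, because $J$ maps the eigenspace at $s$ onto the eigenspace at $-s$.

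By Lemma~\ref{lem:weyl} with $a=1$, the measures $\Sigma_b$ have a vague limit point $\Sigma$ as $b\to\infty$. Let $f$ have compact support in $\R_+$ and $\tau f\in L^2$. The region $\abs s>r$ contributes at most $r^{-2}\norm{\tau f}^2$ to \eqref{eq:Pars}, uniformly for large $b$. So \eqref{eq:Pars} holds for $\Sigma$ and such $f$, and by density for all $f\in L^2((0,a);\C^2)$ and all $a$. Thus a spectral pair exists.

For any spectral pair on the half-line, \eqref{eq:disc} shows that $X\in L^2(\R_+)$. In the limit-point case this property determines $M$, and hence the pair. It is also the property by which the pair is defined in \cite{PS2,PS3}.

\subsection{High energy estimates}

\begin{lemma}\label{lem:est}
In the setting of Lemma~\ref{lem:weyl}, fix $R\geq0$ and $0<x\leq a$. Let $z=k^2$ and $\kappa=\Re k$, and let $k\to\infty$ along $\Gamma_R$. Then, for $j=0,1$,
\begin{gather*}
\Phi^{(j)}=O(\abs k^{j-d}\ee^{\kappa x}),\qquad \Phi^{-1}=O(\abs k^{d}\ee^{-\kappa x}),\\
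X^{(j)}=O(\abs k^{j+d-1}\ee^{-\kappa x}),\qquad \norm{M}\asymp\abs k^{2d-1}.
\end{gather*}
Moreover, $\Phi=(I+O(1/k))\Phi^0$, where $\Phi^0=k^{-d}\diag\bigl(c_d(kx),\ii^{-d}c_d(\ii kx)\bigr)$.
\end{lemma}

\begin{proof}
By complex conjugation we may assume that $\Im k>0$. Iterating the Volterra equation for $\Phi$ gives
\[
\Phi^{(j)}=(\Phi^0)^{(j)}+O(\abs k^{j-d-1}\ee^{\kappa x}).
\]
On $\Gamma_R$, both diagonal entries of $\Phi^0$ have modulus comparable to $\abs k^{-d}\ee^{\kappa x}$. This proves the assertions about $\Phi$. It also shows that
\[
L:=\epsilon\Phi'\Phi^{-1}=\diag(-\ii k,-k)+O(1).
\]
Hence $\Im L\leq-c\abs k$ for some $c>0$.

The relations $W(\Phi,\Phi)=0$ and $W(\Phi,X)=-I$ give $LX-\epsilon X'=(\Phi^T)^{-1}$. Let $y\in\C^2$ and $Y=Xy$. By \eqref{eq:flux},
\[
c\abs k\abs Y^2\leq-\Im\bigl(Y^*(LY-\epsilon Y')\bigr)\leq\abs Y\,\norm{\Phi^{-1}}\,\abs y .
\]
This gives the bound for $X$, and then the bound for $X'$.

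Finally, $M=\Phi^{-1}X-\Phi^{-1}\Theta$. The first term is exponentially small. By the same Volterra argument, $\norm{\Theta^{\pm1}}=O\bigl((\abs k^{d-1}\ee^{\kappa x})^{\pm1}\bigr)$. So the norm of the second term is comparable to $\abs k^{2d-1}$.
\end{proof}

We record two consequences. Since $\Sigma([0,r])\leq2r\Im M(\ii r)$, we have
\begin{equation}\label{eq:growth}
\nu([0,r])=O(r^{d+1/2}).
\end{equation}
If $M$ and $M_0$ correspond to two spectral pairs of the same $(q,\alpha)$ on $(0,a)$, then $M-M_0=\Phi(a)^{-1}(X-X_0)(a)$. Therefore
\begin{equation}\label{eq:close}
M(k^2)-M_0(k^2)=O(\abs k^{2d-1}\ee^{-2a\Re k}),\qquad k\to\infty,\quad k\in\Gamma_R .
\end{equation}

\section{Uniqueness: proofs of Theorems~\ref{thm:uniq} and~\ref{thm:local}}\label{sec:uniq}

Existence was proved in Section~\ref{sec:exist}, and the ``only if'' part of Theorem~\ref{thm:local} follows from \eqref{eq:close}. Two Weyl functions with the same measure differ by a real constant matrix. It therefore remains to prove the following lemma.

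\begin{lemma}
Suppose that $\wh M-M=C+\mathcal E$, where $C$ is a real constant matrix and $\mathcal E(2\ii\kappa^2)=O(\ee^{-2b\kappa})$ for every $b<a$. Then $\alpha=\wh\alpha$ and $q=\wh q$ a.e.\ on $(0,a)$.
\end{lemma}

\begin{proof}
The estimate $\norm M\asymp\abs k^{2d-1}$ shows that the two boundary conditions have the same type. Fix $0<x<a$ and put $\wt\Theta=\wh\Theta+\wh\Phi C$. Consider the matrices
\[
P_j=\Phi\,(\wt\Theta^{(j)})^T-\Theta\,(\wh\Phi^{(j)})^T,\qquad j=0,1 .
\]
They are entire in $z$, of order at most $1/2$, and real on $\R$. Since $M=M^T$,
\[
P_j=\Phi\,(\wh X^{(j)})^T-X(\wh\Phi^{(j)})^T-\Phi\,\mathcal E^T(\wh\Phi^{(j)})^T .
\]
By Lemma~\ref{lem:est}, $P_j=O(\abs z^{(j-1)/2})$ on the imaginary axis. The Phragm\'en--Lindel\"of principle and Liouville's theorem show that $P_0=0$ and that $P_1$ does not depend on $z$. The Wronskian relations now give
\[
\Phi=P_0\epsilon\wh\Phi'-P_1\epsilon\wh\Phi=-P_1\epsilon\wh\Phi .
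\]
By Lemma~\ref{lem:est}, $\Phi\wh\Phi^{-1}\to I$ along the imaginary axis. Hence $\Phi=\wh\Phi$ for all $x<a$. The initial conditions give $\alpha=\wh\alpha$, and the differential equation gives $q=\wh q$.
\end{proof}

\section{The image I: compactly supported potentials}\label{sec:comp}

In this section $q=q_1+\ii q_2\in L^1(0,a)$ is extended by zero to $\R_+$. We combine $q$ and $\alpha$ into a complex measure $V=V_1+\ii V_2$ on $[0,a]$. If $d=1$, then $\dd V=q\,\dd t$. If $d=0$, we add to this the point mass $-\alpha$ at the origin. The total variation of $V$ is denoted by $\norm V$.

\begin{proposition}\label{prop:comp}
For every $m>0$ there exist $R>1$ and $C>0$ with the following properties. If $\norm V\leq m$, then for $s=k^2$, $k>R$, the spectral pair of $(q,\alpha)$ is given by
\begin{gather}
\frac{\dd\nu(s)}{s^d}=\frac1\pi\left(1+\frac{(-1)^d}k\int_0^aq_1(t)\sin2kt\,\dd t+\frac{N_1(k)}k\right)\dd k,\label{eq:nu0}\\
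\psi(s)=\ee^{\ii\vartheta(k)},\qquad\vartheta(k)=\frac2k\left(\int_{[0,a]}\ee^{-kt}c_d(kt)\,\dd V_2(t)+N_2(k)\right).\label{eq:psi0}
\end{gather}
The functions $N_j$ are real and continuous on $[R,\infty)$, and $N_2$ extends to a continuous function on $S_R$ that is holomorphic inside. On these sets the following holds.
\begin{enumerate}[\rm(i)]
\item For $\norm V,\norm{\wt V}\leq m$,
\[
\abs{N_j(k;V)}\leq C/\abs k,\qquad\abs{N_j(k;V)-N_j(k;\wt V)}\leq C\norm{V-\wt V}/\abs k .
\]
\item If $q\in L^2(0,a)$, there are real constants $n_1,n_2$ such that $N_1-n_1/k$ is integrable on $[R,\infty)$ and $N_2-n_2/k$ is integrable on every ray contained in $S_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a solution without the growing mode.}
Consider on $[0,a]$ the system
\begin{equation}\label{eq:sys}
\begin{aligned}
u(x)&=c_d(kx)+\frac1k\int_{[0,x]}\sin k(x-t)\,(u\,\dd V_1-v\,\dd V_2)(t),\\
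v(x)&=-\frac1{2k}\int_{[0,a]}\bigl(\ee^{-k\abs{x-t}}+(-1)^d\ee^{-k(x+t)}\bigr)(u\,\dd V_2+v\,\dd V_1)(t).
\end{aligned}
\end{equation}
It says that $Y=(u,v)^T$ solves $\tau Y=k^2Y$, satisfies the boundary condition at $0$, is normalised by $u^{(d)}(0)=k^d$, and obeys $v'(a)+kv(a)=0$.

Use the norm $\sup_x\ee^{-\abs{\Im k}x}(\abs u+\abs v)$. For $\Re k\geq\abs{\Im k}$, the integral operator in \eqref{eq:sys} has norm at most $2\norm V/\abs k$. So for $R\geq4m$ and $k\in S_R$ the system has a unique solution. This solution is holomorphic in $k$ and real for real $k$. From \eqref{eq:sys},
\[
Y=k^d\,\Phi(x,k^2)\binom1\rho,\qquad u'(a)-\ii ku(a)=(-\ii)^{1-d}k\,\ee^{-\ii ka}\gamma ,
\]
where
\[
\rho=-\frac1k\int\ee^{-kt}(u\,\dd V_2+v\,\dd V_1),\qquad
\gamma=1+\frac{\ii^{1-d}}k\int\ee^{\ii kt}(u\,\dd V_1-v\,\dd V_2).
\]
We consider $\rho$ on $S_R$, and $\gamma$ only for real $k$. The Neumann series expands both functions in homogeneous terms. The $n$th term is $k^{-n}$ times an $n$-linear form in $(V_1,V_2)$ of norm at most $C^n$, uniformly in $k$. Increasing $R$, we may assume that $\abs\rho\leq1/2$ and $\abs{\gamma-1}\leq1/2$, and that
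\[
w=\frac{1+\rho^2}{\abs\gamma^2},\qquad\vartheta=-2\arctan\rho
\]
have convergent expansions of the same kind. To first order one substitutes $u=c_d(kt)$ and $v=0$. This shows that $w$ is the bracket in \eqref{eq:nu0} and that $\vartheta$ has the form \eqref{eq:psi0}, where $N_j/k$ is the sum of the terms with $n\geq2$. This proves (i).

\emph{Step 2: identification of the pair.}
Put $D=\diag(\ii k,-k)$, $\Delta=\Phi'(a)-D\Phi(a)$ and $e_1=(1,0)^T$. By Step 1,
\begin{equation}\label{eq:Delta}
\Delta\binom1\rho=(-\ii k)^{1-d}\ee^{-\ii ka}\gamma\,e_1 .
\end{equation}
The matrix $\Delta$ is invertible for real $k\geq R$. Indeed, suppose that $\Delta y=0$. The second component of this equation and the uniqueness for \eqref{eq:sys} show that $y$ is a multiple of $(1,\rho)^T$. Then $y=0$ by \eqref{eq:Delta}.

For $k$ in the open first quadrant, the inclusion $X\in L^2(\R_+)$ means that $X'(a)=DX(a)$. So $W(X,\Phi)=I$ becomes $X(a)^T\epsilon\Delta=I$. It follows that $X$ and $M$ extend continuously to real $k\geq R$. For such $k$, \eqref{eq:flux} and \eqref{eq:Delta} give, with $y=\Delta^{-1}e_1$,
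\[
\Im M(k^2)=\Im\bigl(X(a)^*\epsilon DX(a)\bigr)=k\,\overline y\,y^T=\frac{k^{2d-1}}{\abs\gamma^2}\begin{pmatrix}1&\rho\\ \rho&\rho^2\end{pmatrix}.
\]
By Stieltjes inversion, $\dd\nu=\pi^{-1}k^{2d}w\,\dd k$ and $\psi=(1-\ii\rho)/(1+\ii\rho)=\ee^{\ii\vartheta}$.

\emph{Step 3: proof of} (ii).
The terms with $n\geq3$ contribute $O(k^{-2})$ to $N_j$. It is therefore enough to show that, along a ray, the coefficient of $k^{-2}$ in $w$ or $\vartheta$ is a constant plus an $L^2$ function, and that the constant does not depend on the ray.

Write the sines and cosines as exponentials. The coefficient becomes a finite linear combination of integrals
\[
\iint_{0\leq x\leq y\leq a}\ee^{-k(\lambda x+\lambda'y)}\,\dd V_i(x)\,\dd V_l(y)
\]
with constants $\lambda,\lambda'\in\C$. In each of them the exponential has modulus at most $1$ for all $k\in S_0$ (for $\vartheta$) or all $k>0$ (for $w$).

If $\lambda=\lambda'=0$, the integral is constant. Otherwise, consider first the absolutely continuous parts of the measures. Integrate first in a variable whose coefficient is non-zero, starting from the end of its interval at which the exponential decays most slowly along the ray. Up to a bounded factor, we obtain the Laplace transform of a function of $L^2$ norm at most $C\norm q_2$, evaluated along a ray in the closed right half-plane. Such a transform is in $L^2$ on the ray, with norm at most $C\norm q_2$. Minkowski's inequality takes care of the remaining integration. The point mass at $0$ produces constants and single integrals, which are treated in the same way.
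\end{proof}

We will also use the following identity of distributions, which is a consequence of the Dirichlet integral:
\begin{equation}\label{eq:Dir}
\frac1\pi\int_0^\infty\frac{\cos kx}k\int_0^aq_1(t)\sin2kt\,\dd t\,\dd k=\frac12\int_{\abs x/2}^aq_1(t)\,\dd t,\qquad\abs x<2a .
\end{equation}

\section{The image II: functions in a sector}\label{sec:sector}

\subsection{Turning the contour}
For $\delta>0$ put $\eta_\delta(k)=\exp(-\delta k^{3/2})$. In $S_0$ this function is bounded by $1$ and decays faster than any exponential. It also satisfies
\begin{equation}\label{eq:eta}
\abs{1-\eta_\delta(k)}\leq\min\{2,\delta\abs k^{3/2}\}\leq2\delta^{1/6}\abs k^{1/4}.
\end{equation}

\begin{lemma}\label{lem:contour}
Let $\Omega$ be a signed measure on $\R$ with $\int(1+s^2)^{-1}\dd\abs\Omega<\infty$, and let
\[
G(z)=\mathrm{const}+\int_\R\Bigl(\frac1{s-z}-\frac s{1+s^2}\Bigr)\dd\Omega(s).
\]
For a.e.\ $r>R$, the function $G(k^2)$ is locally integrable on $\Gamma_r$, and
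\[
\int_{s>r^2}(f\eta_\delta)(\sqrt s)\,\dd\Omega(s)=\frac1{\pi\ii}\int_{\Gamma_r}f(k)\eta_\delta(k)G(k^2)\,k\,\dd k
\]
for all $\delta>0$ and all $f$ holomorphic and of at most exponential growth inside $S_R$. The contour is oriented upwards.
\end{lemma}

\begin{proof}
By Tonelli's theorem, $\log\abs{s-r^2}$ is locally $\abs\Omega$-integrable for a.e.\ $r$. Fix such an $r$. We have
\[
\Bigl|\frac1{s-z}-\frac s{1+s^2}\Bigr|\leq\frac1{1+s^2}\Bigl(\abs z+\frac{1+\abs z^2}{\abs{s-z}}\Bigr).
\]
For $z=k^2$ with $k\in\Gamma_r$, we also have $\abs{s-z}\geq c\abs{k-r}$, and $\abs{s-z}\geq c\abs{s-r^2}$ if $k$ is near $r$. Hence the double integral on the right converges absolutely. Interchange the integrations and apply Cauchy's formula. The only possible pole in $S_r$ is $k=\sqrt s$.
\end{proof}

\subsection{Inverting the transform in \eqref{eq:theta}}
Fix $R>1$ and $a>0$. Let $\mathcal A$ be the real Banach space of functions $h$ that are continuous in $S_R$, holomorphic inside and real on $[R,\infty)$, with the norm $\norm h_{\mathcal A}=\sup\abs k^{3/4}\abs{h(k)}$.

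\begin{lemma}\label{lem:T}
There is a bounded linear operator $T:\mathcal A\to L^2((0,a);\R)$ such that
\[
h(k)=\int_0^a(Th)(t)\,\ee^{-kt}c_d(kt)\,\dd t+O(\ee^{-ak}),\qquad k\to+\infty .
\]
If $h-n/k$ is integrable on every ray in $S_R$ for some real constant $n$, then $Th\in L^\infty(0,a)$.
\end{lemma}

\begin{proof}
Put
\[
\mathcal I(z)=\frac{2^{3+d}}\pi\int_R^\infty\frac{z^{2-2d}k^{1+2d}}{z^4+4k^4}\,h(k)\,\dd k,
\qquad\text{so that}\quad \mathcal I(-\ii z)=(-1)^{1-d}\mathcal I(z).
\]
In the half-plane $\Re z>R$, this function is holomorphic off the rays $\arg z=\pm\pi/4$. When $z$ crosses one of these rays, the pole $k=z/(1\pm\ii)$ crosses the contour. Computing the residue, we see that
\[
\mathcal L(z)=\begin{cases}\mathcal I(z),&\abs{\arg z}<\pi/4,\\
\mathcal I(z)+2(\mp\ii)^d\,h\bigl(z/(1\pm\ii)\bigr),&\pm\arg z>\pi/4,\end{cases}
\]
extends holomorphically to $\Re z>R$. Note that $z/(1\pm\ii)\in S_R$ in the second line. Letting $k$ approach $(R,\infty)$ from above, we obtain
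\begin{equation}\label{eq:jump}
\mathcal L((1+\ii)k)+(-1)^d\mathcal L((1-\ii)k)=2(-\ii)^dh(k),\qquad k>R .
\end{equation}

We claim that $\abs{\mathcal L(z)}\leq C\norm h_{\mathcal A}\abs z^{-3/4}$ for $\Re z\geq R+1$. Outside small angles around the two rays we have $\abs{z^4+4k^4}\geq c(\abs z^4+\abs k^4)$, and the claim follows by scaling. Inside these angles, $\mathcal L$ is given by the same integral with the contour turned about $R$ by $\pm\pi/8$, and the same inequality holds on the turned contour.

By the Paley--Wiener theorem,
\[
\mathcal L(z)=\int_0^\infty b(t)\ee^{-zt}\dd t,\qquad\norm{\ee^{-(R+1)t}b}_{L^2}\leq C\norm h_{\mathcal A}.
\]
The function $b$ is real, because $\mathcal L$ is real on the real axis. Now \eqref{eq:jump} reads $h(k)=\int_0^\infty b(t)\ee^{-kt}c_d(kt)\dd t$ for $k>R+1$. We set $Th=b|_{(0,a)}$. The part of the integral over $t>a$ is $O(\ee^{-ak})$.

To prove the last assertion, it is enough to show that $\mathcal L(z)-2n/z$ is integrable on the line $\Re z=R+1$. For $h=1/k$, the integral $\mathcal I$ with the lower limit $0$ in place of $R$ equals $2/z$ when $\abs{\arg z}<\pi/4$. Hence $\mathcal L(z)=2/z+O(z^{-2})$ in this case. Now let $h$ be integrable on rays. Then the residue term is integrable on the line. So is $\mathcal I$ for large $\abs{\Im z}$, because
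\[
\int_0^\infty\frac{y^{2-2d}k^{1+2d}}{y^4+k^4}\,\dd y
\]
is finite and does not depend on $k>0$.
\end{proof}

\section{The image III: necessity}\label{sec:nec}

Let $(\nu,\psi)$ be a spectral pair of $(q,\alpha)$, where $q\in L^p_\loc[0,\infty)$. The growth bound in (A) is \eqref{eq:growth}.

Fix $a>0$. Let the subscript $0$ refer to the spectral pair of $(q\chi_{(0,a)},\alpha)$, and let $R$, $N_j$, $\vartheta$ be given for this pair by Proposition~\ref{prop:comp}. Both pairs are spectral for $(q,\alpha)$ on $(0,a)$, so \eqref{eq:close} holds. We apply Lemma~\ref{lem:contour} to the entries of $\Sigma-\Sigma_0$, with $G$ the entries of $M-M_0$ and with a suitable $r>R$.

\subsection{Condition (A)}
Take $f(k)=k^{-2d}\cos kx$, take the trace, and let $\delta\to0$. For $\abs x<2a$ we obtain, in the sense of distributions,
\[
\int_{s>r^2}\cos(x\sqrt s)\,\frac{\dd(\nu-\nu_0)(s)}{s^d}=\frac1{2\pi\ii}\int_{\Gamma_r}k^{1-2d}\cos(kx)\Tr(M-M_0)(k^2)\,\dd k .
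\]
By \eqref{eq:close}, the right side is smooth on $(-2a,2a)$. Bounded sets of energies contribute entire functions of $x$. By \eqref{eq:nu0} and \eqref{eq:Dir}, it follows that on $(-2a,2a)$
\[
\phi(x)=\frac{(-1)^d}2\int_{\abs x/2}^aq_1(t)\,\dd t+\frac1\pi\int_R^\infty\frac{N_1(k)}k\cos kx\,\dd k+\text{a smooth function}.
\]
The derivative of the second term is a multiple of the sine transform of $N_1$. It is in $L^2$ by Proposition~\ref{prop:comp}(i), and it is bounded for $p\geq2$ by Proposition~\ref{prop:comp}(ii). Hence $\phi\in W^{1,p}_\loc(-2a,2a)$ for every $a$.

\subsection{Condition (B)}
The matrix
\begin{equation}\label{eq:E}
E(k)=\begin{pmatrix}\cos\vartheta(k)&-\sin\vartheta(k)\\-\sin\vartheta(k)&-\cos\vartheta(k)\end{pmatrix}
\end{equation}
is holomorphic and bounded inside $S_R$, and equals $\epsilon[\ee^{\ii\vartheta}]$ for real $k$. For $s=k^2>r^2$ we have
\[
\Tr\bigl((I-E)\dd\Sigma_0\bigr)=0,\qquad\Tr\bigl((I-E)\dd\Sigma\bigr)=2\bigl(1-\Re(\psi\ee^{-\ii\vartheta})\bigr)\dd\nu\geq\abs{\psi-\ee^{\ii\vartheta}}^2\dd\nu .
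\]
Apply Lemma~\ref{lem:contour} with $f$ equal to the entries of $\ee^{ak}(I-E(k))$. By \eqref{eq:close}, the contour integrals stay bounded as $\delta\to0$. Monotone convergence gives
\[
\int_{s>r^2}\ee^{a\sqrt s}\abs{\psi-\ee^{\ii\vartheta}}^2\dd\nu<\infty .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:growth}, $\int_{s>r^2}\ee^{a\sqrt s/3}\abs{\psi-\ee^{\ii\vartheta}}\dd\nu<\infty$.

Now put $B=q_2+TN_2$ on $(0,a)$ and $B=0$ elsewhere, and put $\beta=-\Im\alpha$ if $d=0$. The function $TN_2$ is in $L^2$, and it is bounded for $p\geq2$. So $B\in L^p$. By \eqref{eq:psi0} and Lemma~\ref{lem:T}, the function \eqref{eq:theta} satisfies $\theta-\vartheta=O(\ee^{-ak})$. This proves (B) with $a/3$ in place of $a$, and $a$ is arbitrary. \qed

\section{The image IV: sufficiency}\label{sec:suff}

Assume (A) and (B). Fix $a>0$ and let $\beta$, $B$, $\theta$ be as in (B). We will find $q\in L^p(0,a/6)$ and $\alpha$ of type $d$ for which $(\nu,\psi)$ is a spectral pair on $(0,a/6)$.

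\subsection{The reference potential}
Put $\alpha_0=-\ii\beta$ if $d=0$ and $\alpha_0=\infty$ if $d=1$. The linear terms of Proposition~\ref{prop:comp} suggest the first approximation
\[
q_*(t)=4(-1)^{d+1}\phi'(2t)+\ii B(t),\qquad0<t<a .
\]
Let $\mathcal B$ be the closed unit ball in $L^1(0,a)$ centred at $q_*$. Take $R$ from Proposition~\ref{prop:comp} with $m=\norm{q_*}_1+\abs\beta+1$, and take $T$ from Lemma~\ref{lem:T}. For $q\in\mathcal B$, let $N_j$ be the remainders for $(q,\alpha_0)$. With a parameter $\delta_*>0$, put $\wt N_j=(1-\eta_{\delta_*})N_j$ and
\[
\mathcal N(q)(t)=\frac{4(-1)^{d+1}}\pi\int_R^\infty\wt N_1(k)\sin2kt\,\dd k-\ii\,(T\wt N_2)(t).
\]
By \eqref{eq:eta} and Proposition~\ref{prop:comp}(i), we have $\abs{\wt N_j}\leq C\delta_*^{1/6}\abs k^{-3/4}$, with a corresponding Lipschitz bound. Plancherel's theorem and Lemma~\ref{lem:T} give
\[
\norm{\mathcal N(q)}_2\leq C\delta_*^{1/6},\qquad\norm{\mathcal N(q)-\mathcal N(\wt q)}_2\leq C\delta_*^{1/6}\norm{q-\wt q}_1 ,
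\]
where $C$ does not depend on $\delta_*$. Fix $\delta_*$ so small that $q\mapsto q_*+\mathcal N(q)$ is a contraction of $\mathcal B$. Let $q_0$ be its fixed point:
\begin{equation}\label{eq:fix}
q_0=q_*+\mathcal N(q_0).
\end{equation}
If $p\leq2$, then clearly $q_0\in L^p(0,a)$. If $p>2$, then $q_0\in L^2(0,a)$. In that case $\mathcal N(q_0)$ is bounded by Proposition~\ref{prop:comp}(ii) and Lemma~\ref{lem:T}, and again $q_0\in L^p(0,a)$.

From now on the subscript $0$ refers to $(q_0,\alpha_0)$, and so do $N_j$, $\vartheta$ and the matrix $E$ of \eqref{eq:E}.

\subsection{Comparison of the two measures}

\begin{lemma}\label{lem:Xi}
There is a complex matrix measure $\Xi$ on $\C$ with $\int\ee^{a\sqrt{\abs z}/2}\dd\abs\Xi(z)<\infty$ such that
\[
\lim_{\delta\to0}\int_\R f(s)\,\eta_\delta(\sqrt{\abs s})\,\dd(\Sigma-\Sigma_0)(s)=\int_\C f(z)\,\dd\Xi(z)
\]
for every entire function $f$ satisfying $f(z)=O(\ee^{a\sqrt{\abs z}/2})$.
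\end{lemma}

\begin{proof}
\emph{Step 1: the phases.}
The imaginary part of \eqref{eq:fix} is $\Im q_0=B-T\wt N_2$. Substitute this into \eqref{eq:psi0}. The function $\eta_{\delta_*}N_2$ and the part of \eqref{eq:theta} with $t>a$ are $O(\ee^{-ak})$. So $\vartheta-\theta=O(\ee^{-ak})$. By (B) and the growth bound in (A),
\begin{equation}\label{eq:phase}
\int_{s>R^2}\ee^{a\sqrt s/2}\,\bigl|\psi(s)-\ee^{\ii\vartheta(\sqrt s)}\bigr|\,\dd\nu(s)<\infty .
\end{equation}

\emph{Step 2: the scalar measures.}
Let $\mu$ be the image of $\chi_{(1,\infty)}s^{-d}\dd\nu$ under the map $k=\sqrt s$. Define a signed measure on $[0,\infty)$ by
\[
\dd\omega=\dd\mu-\frac1\pi\left(\chi_{(1,\infty)}+\frac{(-1)^d}k\int_0^a\Re q_0(t)\sin2kt\,\dd t+\chi_{(R,\infty)}\frac{\wt N_1}k\right)\dd k .
\]
By (A), $\int(1+k^2)^{-1}\dd\abs\omega<\infty$. By \eqref{eq:Dir}, the cosine transform of $\omega$ is an even, absolutely continuous function on $(-2a,2a)$. Its derivative at $x=2t>0$ is
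\[
\phi'(2t)+\frac{(-1)^d}4\Re q_0(t)+\frac1\pi\int_R^\infty\wt N_1(k)\sin2kt\,\dd k ,
\]
and this vanishes by the real part of \eqref{eq:fix}. After adding to $\omega$ a suitable point mass at $0$, we may assume that its cosine transform vanishes on $(-2a,2a)$.

Let $G(z)=\int(\xi^2-z)^{-1}\dd\omega(\xi)$. For $\Im k\geq1$ we write
\[
\frac1{\xi^2-k^2}=\frac\ii{2k}\int_\R\ee^{\ii k\abs x}\cos\xi x\,\dd x .
\]
Split this integral by means of a smooth even function $\chi$ that equals $0$ on $[-a,a]$ and $1$ for $\abs x\geq3a/2$. The function $(1-\chi)\ee^{\ii k\abs x}$ is supported in $(-2a,2a)$, and its cosine transform is $O(\xi^{-2})$. By mollification, it contributes nothing to $G$. After two integrations by parts, the cosine transform of $\chi\ee^{\ii k\abs x}$ is at most $C\abs k^2\ee^{-a\Im k}/(1+\xi^2)$. Using also complex conjugation, we get
\begin{equation}\label{eq:Gdecay}
G(k^2)=O(\abs k\,\ee^{-a\abs{\Im k}}),\qquad\abs{\Im k}\geq1 .
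\end{equation}

\emph{Step 3: construction of $\Xi$.}
Choose $r>R$ as in Lemma~\ref{lem:contour} for the image of $\omega$ under $k\mapsto k^2$. By \eqref{eq:nu0} and \eqref{eq:psi0}, for $s=k^2>r^2$ we have
\[
\dd(\Sigma-\Sigma_0)=(\epsilon[\psi]-E)\,\dd\nu-(I+E)k^{2d}\,\frac{\eta_{\delta_*}N_1}{\pi k}\,\dd k+(I+E)k^{2d}\,\dd\omega .
\]
The total variations of the first two terms integrate $\ee^{ak/2}$; for the first term this is \eqref{eq:phase}. We include both terms in $\Xi$ as they stand.

By Lemma~\ref{lem:contour} and dominated convergence, the third term may be replaced by the measure
\[
\frac1{\pi\ii}(I+E(k))\,k^{2d+1}G(k^2)\,\dd k\quad\text{on }\Gamma_r,
\]
transported to the plane of $z=k^2$. Its total variation integrates $\ee^{a\abs k/2}$, by \eqref{eq:Gdecay} and because $\abs{\Im k}\geq\abs k/\sqrt2-r$ on $\Gamma_r$.

The half-line $s<-r^2$ is handled by the symmetry \eqref{eq:sym}. On $[-r^2,r^2]$ the measure $\Sigma-\Sigma_0$ is finite and is included in $\Xi$ unchanged.
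\end{proof}

\subsection{The Gelfand--Levitan kernel}
For $0\leq x,y\leq a/5$, define
\[
\mathbf F_n(x,y)=\int_\C z^n\,\Phi_0(x,z)\,\dd\Xi(z)\,\Phi_0(y,z)^T,\qquad n=0,1 .
\]
These integrals converge uniformly, also after one differentiation in each variable. Applying $\tau_0$ in $x$ to $\mathbf F_0$ gives $\mathbf F_1$, and $\mathbf F_0(\cdot,y)$ satisfies the boundary condition with parameter $\alpha_0$.

By Lemma~\ref{lem:Xi}, the kernels $\mathbf F_n$ are limits of integrals over $\R$ against $\Sigma-\Sigma_0$. Hence they are real, and $\mathbf F_n(y,x)=\mathbf F_n(x,y)^T$. By \eqref{eq:sym}, $\mathbf F_0$ commutes with $J$. Therefore $\mathbf F_0=[F]$ for a complex scalar kernel $F$ with $F(y,x)=\overline{F(x,y)}$. The symmetry of $\mathbf F_1$ now says that
\begin{equation}\label{eq:wave}
Z(x,y):=-F_{xx}+q_0(x)F=-\overline F_{yy}+q_0(y)\overline F ,
\end{equation}
where $\mathbf F_1=\epsilon[Z]$. We use the same letters for kernels and for the corresponding integral operators.

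Let $f\in L^2((0,a/5);\C^2)$. Lemma~\ref{lem:Xi}, the identity \eqref{eq:Pars} for $\Sigma_0$, and monotone convergence give
\begin{equation}\label{eq:form}
\int_\R(U_0f)^*\,\dd\Sigma\,U_0f=\langle(I+\mathbf F_0)f,f\rangle .
\end{equation}
In particular, $I+\mathbf F_0\geq0$.

\begin{lemma}\label{lem:pos}
Let $\ell=a/6$. The operator $I+\mathbf F_0$ is positive definite on $L^2((0,\ell);\C^2)$.
\end{lemma}

\begin{proof}
Since $\mathbf F_0$ is compact, it is enough to show that the space $\mathcal K$ of all $f\in L^2((0,\ell);\C^2)$ with $U_0f=0$ in $L^2_\Sigma$ is trivial. Extend $f\in\mathcal K$ by zero. By \eqref{eq:form} and non-negativity, $f=-\mathbf F_0f$ on the larger interval $(0,a/5)$. It follows that $\mathcal K$ is finite-dimensional.

It also follows that $f$ and $f'$ are absolutely continuous on $[0,a/5]$, that $f$ satisfies the boundary condition at $0$, and that $\tau_0f=-\mathbf F_1f\in L^2$. Since $f$ vanishes on $(\ell,a/5)$, \eqref{eq:G3} gives $U_0\tau_0f=sU_0f=0$ in $L^2_\Sigma$. Thus $\tau_0\mathcal K\subset\mathcal K$.

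If $\mathcal K\neq\{0\}$, it contains an eigenvector of $\tau_0$. This is a non-zero solution of a differential equation that vanishes on $(\ell,a/5)$, which is impossible.
\end{proof}

\subsection{The Gelfand--Levitan equation}
For $0\leq x\leq\ell$, consider the operator
\[
(\mathcal G_xh)(y)=h(y)+\int_0^xh(t)F(t,y)\,\dd t .
\]
By Lemma~\ref{lem:pos} and the Fredholm alternative, it is invertible on $C[0,\ell]$ and on $C^1[0,\ell]$. Define $K$ by
\begin{equation}\label{eq:GL}
\mathcal G_xK(x,\cdot)=-F(x,\cdot),
\end{equation}
and put $\varkappa(x)=K(x,x)$. This function is real, because
\[
\varkappa(x)=-F(x,x)+\langle(I+F)^{-1}F(\cdot,x),F(\cdot,x)\rangle_{L^2(0,x)},
\]
where the inverse is taken in $L^2(0,x)$.

As an operator on $C^1[0,\ell]$, $\mathcal G_x$ is continuously differentiable in $x$. So $K$ and $\varkappa$ are of class $C^1$, and
\[
K_x(x,\cdot)=-\mathcal G_x^{-1}\bigl(F_x(x,\cdot)+\varkappa(x)F(x,\cdot)\bigr).
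\]
By \eqref{eq:wave}, the right side is the indefinite integral in $x$ of an integrable $C^1[0,\ell]$-valued function. Differentiating \eqref{eq:GL} twice in $x$, we find for a.e.\ $x$
\[
\mathcal G_x\bigl(-K_{xx}+q_0(x)K\bigr)=-Z+\varkappa F_x+\bigl(\varkappa'+K_x(x,x)\bigr)F .
\]

Next, take the complex conjugate of \eqref{eq:GL}. It shows that $\overline K(x,\cdot)$ satisfies the boundary condition with parameter $\alpha_0$. Apply $-\partial_y^2+q_0(y)$ to the conjugated equation, use \eqref{eq:wave}, and integrate by parts twice. The boundary terms at $0$ cancel, and since $\varkappa$ is real we get
\[
\mathcal G_x\bigl(-\overline K_{yy}+q_0(y)\overline K\bigr)=-Z+\varkappa F_x-\overline K_y(x,x)F .
\]
Now define
\begin{equation}\label{eq:q}
q(x)=q_0(x)+\varkappa'(x)+K_x(x,x)+\overline K_y(x,x).
\end{equation}
The difference $q-q_0$ is continuous, so $q\in L^p(0,\ell)$. Subtracting the two identities and using \eqref{eq:GL}, we obtain
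\begin{equation}\label{eq:Kpde}
-K_{xx}+q(x)K=-\overline K_{yy}+q_0(y)\overline K .
\end{equation}

\subsection{Concluding the argument}
For real $s$, a real vector function $(u,v)^T$ solves $\tau Y=sY$ if and only if $e=u+\ii v$ solves $-e''+qe=s\overline e$. Let $e_0$ correspond in this way to a column of $\Phi_0(\cdot,s)$, and put
\[
e(x)=e_0(x)+\int_0^xK(x,y)e_0(y)\,\dd y .
\]
Differentiation, and integration by parts with the help of the equation for $e_0$, give
\begin{align*}
e''&=e_0''+\varkappa e_0'+\bigl(\varkappa'+K_x(x,x)\bigr)e_0+\int_0^xK_{xx}e_0\,\dd y,\\
s\overline e&=-e_0''+q_0e_0-\varkappa e_0'+\overline K_y(x,x)e_0+\int_0^x\bigl(-\overline K_{yy}+q_0\overline K\bigr)e_0\,\dd y .
\end{align*}
By \eqref{eq:q} and \eqref{eq:Kpde}, the sum of these two expressions is $qe$. Moreover, $e(0)=e_0(0)$ and $e'(0)=e_0'(0)+\varkappa(0)e_0(0)$. Put $\alpha=\alpha_0-\varkappa(0)$ if $d=0$ and $\alpha=\infty$ if $d=1$. Then
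\[
\Phi(x,s)=\Phi_0(x,s)+\int_0^x[K(x,y)]\,\Phi_0(y,s)\,\dd y
\]
is the solution associated with $(q,\alpha)$.

Let $\mathbf K$ be the Volterra operator on $L^2((0,\ell);\C^2)$ with the kernel $[K(x,y)]$, $y<x$. Then $U=U_0(I+\mathbf K^*)$. By \eqref{eq:GL}, the kernel of $(I+\mathbf K)(I+\mathbf F_0)-I$ vanishes for $y<x$. Hence so does the kernel of
\[
(I+\mathbf K)(I+\mathbf F_0)(I+\mathbf K^*)-I .
\]
This operator is self-adjoint, so it is zero. Together with \eqref{eq:form}, this proves \eqref{eq:Pars} on $(0,\ell)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was proved in Section~\ref{sec:nec}. Under (A) and (B), we have found for each $a$ a potential in $L^p(0,a/6)$ and a boundary parameter of type $d$ for which $(\nu,\psi)$ is a spectral pair on $(0,a/6)$. By Theorem~\ref{thm:uniq}, the parameters for different $a$ coincide and the potentials agree on their common intervals. They define the required $q\in L^p_\loc[0,\infty)$ and $\alpha$. Uniqueness also follows from Theorem~\ref{thm:uniq}.
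\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A change of the pair on a bounded set adds an entire function to $\phi$ and does not affect (B). This proves (i).

The pair $(\nu,\sign)$ satisfies (A), and it satisfies (B) with $\beta=0$ and $B=0$. So it is a spectral pair of some $(q,\alpha)$. Replacing $(q,\alpha)$ by $(\overline q,\overline\alpha)$ replaces $\Phi$ by $\epsilon\Phi\epsilon$, and hence $\psi$ by $\overline\psi$. Since $\sign$ is real, Theorem~\ref{thm:uniq} gives $q=\overline q$ and $\alpha=\overline\alpha$. This proves (ii).

Finally, (iii) follows from (B) and the inequality $1-\abs\psi\leq\abs{\psi-\ee^{\ii\theta}}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Global classes of potentials}
Like its classical model, Theorem~\ref{thm:main} concerns local classes. It recognises locally bounded potentials, but it does not single out those that are bounded or integrable on the whole half-line. For real $q\in L^2(\R_+)$, a global characterisation was obtained by Killip and Simon \cite{KS}. We do not know its analogue for spectral pairs.

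\subsection{Distributional potentials}
Our proof uses the fact that the non-linear terms in Proposition~\ref{prop:comp} gain a full power of $k$. This gain is not available for general $q\in W^{-1,2}_\loc$, and that case is not covered here.

\begin{thebibliography}{99}

\bibitem{Ben} C.~Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{Bon} N.~P.~Bondarenko, \emph{Inverse spectral problems for functional-differential operators with involution}, arXiv:2107.12209.

\bibitem{ELY} B.~Eichinger, M.~Luki\'c, G.~Young, \emph{A Weyl matrix perspective on unbounded non-self-adjoint Jacobi matrices}, arXiv:2503.03086.

\bibitem{FLL} C.~Fulton, H.~Langer, A.~Luger, \emph{Mark Krein's method of directing functionals and singular potentials}, arXiv:1110.6709.

\bibitem{GL} I.~M.~Gelfand, B.~M.~Levitan, \emph{On the determination of a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15} (1951), 309--360.

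\bibitem{GS} F.~Gesztesy, B.~Simon, \emph{On local Borg--Marchenko uniqueness results}, Comm. Math. Phys. \textbf{211} (2000), 273--287.

\bibitem{KS} R.~Killip, B.~Simon, \emph{Sum rules and spectral measures of Schr\"odinger operators with $L^2$ potentials}, Ann. of Math. \textbf{170} (2009), 739--782.

\bibitem{Lev} B.~M.~Levitan, \emph{Inverse Sturm--Liouville Problems}, VNU Science Press, Utrecht, 1987.

\bibitem{Mar} V.~A.~Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, Basel, 1986.

\bibitem{PS1} A.~Pushnitski, F.~\v Stampach, \emph{An inverse spectral problem for non-self-adjoint Jacobi matrices}, arXiv:2305.19608.

\bibitem{PS2} A.~Pushnitski, F.~\v Stampach, \emph{The Borg--Marchenko uniqueness theorem for complex potentials}, arXiv:2503.03248.

\bibitem{PS3} A.~Pushnitski, F.~\v Stampach, \emph{Schr\"odinger operators on the half-line with integrable complex potentials}, arXiv:2601.05112.

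\bibitem{Rem} C.~Remling, \emph{Schr\"odinger operators and de Branges spaces}, J. Funct. Anal. \textbf{196} (2002), 323--394.

\bibitem{Sim} B.~Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. \textbf{150} (1999), 1029--1057.

\bibitem{Yur} V.~A.~Yurko, \emph{Method of Spectral Mappings in the Inverse Problem Theory}, VSP, Utrecht, 2002.

\end{thebibliography}

\end{document}
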